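\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[authoryear,round]{natbib}
\usepackage{booktabs,tabularx}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathfrak H_{\mathbb R}}
\newcommand{\GG}{\mathfrak G}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Law of the Iterated Logarithm\\
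for Weighted Long-Memory Gaussian Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Moldavskaya's functional law of the iterated
logarithm for weighted sums of functionals of a long-memory Gaussian
sequence. The Gaussian isoperimetric inequality, applied directly to the
finite sums, places each normalized path near a weighted integral of the
$m$-th power of an element of a Cameron--Martin ball, where $m$ is the
Hermite rank. These balls converge by Young's inequality, and a single
Gaussian coordinate suffices to reach each cluster point. The proof treats
all ranks together. It uses no spectral density and no smoothness of the
weights, and it holds on a larger range of weight exponents.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{functional law of the iterated logarithm} (LIL) identifies the
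paths that a rescaled partial-sum process approaches infinitely often. We
consider this problem for
\[
 S_n=\sum_{u=1}^n a_uG(X_u).
\]
Here $\{X_u\}$ is a stationary Gaussian sequence with regularly varying
covariance of index $-\alpha$, the function $G$ has Hermite rank $m$, and
the weights are regularly varying of index $-d$. When $\alpha m<1$ and
$m\ge2$, the sums are not asymptotically Gaussian, and their cluster set is
a nonlinear image of a Hilbert ball.

The first functional LIL is that of \citet{Strassen1964}, and
\citet{Oodaira1973} and \citet{Arcones1995} proved versions for Gaussian
processes. For unweighted long-memory sums, \citet{Taqqu1977} obtained the
reduction to the leading chaos and the case $m=1$. Higher ranks are due to
\citet{MoriOodaira1986,MoriOodaira1987}. Laws for Gaussian chaos were
developed further by \citet{GoodmanKuelbs1993} and \citet{Parekh2023}. The
main theorem of the latter paper requires an exact scaling relation, which
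the sums $S_n$ lack. The weighted theorem is due to
\citet{Moldavskaya2026a}, and it is the starting point for the study of the
LIL constant in \citet{Moldavskaya2026b}. The only earlier proof of it known
to us is the original one, which passes through about thirty auxiliary
statements.

We prove the weighted theorem in full, without using any of these LILs or
any lemma from these papers. Three of the six original assumptions turn out
to be unnecessary, and the condition $2d+\alpha m<1$ can be relaxed to
$d<1/2$.

The method rests on one observation. Isoperimetry writes a standard
Gaussian vector, outside an event of probability $e^{-r^2/2}$, as a typical
point plus $rh$ with $\|h\|\le1$. A chaos of order $m$ evaluated there
equals $r^m$ times its leading form at $h$, up to an error of order
$r^{m-1}$. For a chaos with values in a Hilbert space, the constant in this
error depends only on $m$ and the second moment. The estimate can therefore
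be applied \emph{to each finite sum separately}, with no limiting chaos and
no coupling to one. What has to converge is only a sequence of deterministic
convex sets, and their support functions are given by the covariance.
Table~\ref{tab:comparison} compares the two proofs.

\begin{table}[htb]
\small
\caption{The steps of the two proofs.}\label{tab:comparison}
\medskip
\begin{tabularx}{\textwidth}{@{}lYY@{}}
\toprule
Step & \citet{Moldavskaya2026a} & Present paper\\
\midrule
Path estimates
& Three maximal or chaining lemmas, with hypercontractivity
& One second-moment bound (Lemma~\ref{lem:moment})\\[0.4em]
Passage to the limit
& Convergence of spectral kernels in $L^2(\R^m)$, with Abel summation and
low- and high-frequency tail bounds
& Young's inequality and convex duality (Lemmas~\ref{lem:rv}
and~\ref{lem:balls})\\[0.4em]
Upper inclusion
& Finite-rank approximation, entropy and concentration bounds, gap estimates
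& Isoperimetry at the times $2^j$ (Lemma~\ref{lem:iso}), then a
deterministic rescaling\\[0.4em]
Lower inclusion
& Gaussian density comparison, Kochen--Stone lemma, finite-rank
approximation
& The same Lemma~\ref{lem:iso} and Slepian's inequality for one coordinate\\
\bottomrule
\end{tabularx}
\end{table}

\begin{remark}[Origin of the ingredients]
The use of isoperimetry and translation for Wiener chaos is Borell's; see
\citet{Borell1978}, \citet{Ledoux1990} and \citet[Chapter~5]{Ledoux1996}.
Lemma~\ref{lem:iso} is a quantitative Hilbert-space form of that argument.
Reaching a point of the unit sphere through one extremal coordinate is a
classical device, and adding an independent coordinate to reach the interior
goes back at least to \citet{Finkelstein1971}. For the scalar lower bound
and its proof by Slepian's inequality, compare \citet[Lemma~2.1]{Arcones1995}
and \citet[Section~2.1]{Parekh2023}. The norm in
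Section~\ref{sec:reduction} comes from the usual dyadic proof of
Kolmogorov's continuity criterion. A time-domain formula for the LIL
constant appears in the numerical section of \citet{Moldavskaya2026a}. Our
contribution is to run these arguments on the finite sums and to replace
convergence of chaos kernels by convergence of Cameron--Martin balls.
\end{remark}

Sections~\ref{sec:assumptions} and~\ref{sec:main} contain the hypotheses and
the statements. Section~\ref{sec:reduction} removes the higher chaoses,
Section~\ref{sec:set} describes the cluster set, and
Section~\ref{sec:proof} proves the two inclusions. After a brief conclusion,
the Appendix supplies two deterministic calculations.

\section{Assumptions and notation}\label{sec:assumptions}

Let $\{X_u\}_{u\ge1}$ be a stationary sequence of jointly Gaussian standard
normal variables, and write $\E X_uX_v=\rho(u-v)$. We need the following
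three hypotheses, which carry the same labels as in
\citet{Moldavskaya2026a}.

\medskip\noindent\textbf{(A1)} (Long memory).
$\rho(j)\sim cj^{-\alpha}L_0(j)$ as $j\to\infty$, with $c>0$, $0<\alpha<1$
and $L_0$ slowly varying.

\medskip\noindent\textbf{(A3)} (Hermite rank).
$G=\sum_{q\ge m}(J_q/q!)H_q$ in $L^2$ of the standard normal law, with
$m\ge1$ and $J_m\ne0$. Here $H_q$ is the monic Hermite polynomial of degree
$q$.

\medskip\noindent\textbf{(A4)} (Weights).
$a_u=u^{-d}\ell_a(u)$, with $d\in\R$ and $\ell_a$ slowly varying.

\medskip
Slowly varying functions are measurable and eventually positive. We assume
throughout that
\begin{equation}\label{eq:regime}
 \alpha m<1,\qquad d<\tfrac12,
\end{equation}
and we put $H:=1-d-\alpha m/2>0$ and $A_n^2:=\Var(S_n)$. The horizon $T>0$
is fixed, $n$ is always sufficiently large, and constants $C$ may depend on
the model and on $T$. The linearly interpolated sums and their
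normalizations are
\[
 \mathcal S_n(t):=\int_0^{nt}a_{\lceil s\rceil}G(X_{\lceil s\rceil})\,ds,
 \qquad
 Y_n(t):=\frac{\mathcal S_n(t)}{A_n(2\log\log n)^{m/2}},
 \qquad 0\le t\le T.
\]

For $y,z\in(0,T]$ set
\[
 w_n(y):=\frac{a_{\lceil ny\rceil}}{a_n},\quad w(y):=y^{-d},\qquad
 k_n(y,z):=\frac{\rho(\lceil ny\rceil-\lceil nz\rceil)}{\rho(n)},\quad
 k(y,z):=|y-z|^{-\alpha}.
\]
Let $K_n$ and $K$ be the integral operators with kernels $k_n$ and $k$. Put
$p:=2m$ and $p':=p/(p-1)$. Unless indicated otherwise, $L^q$ means the real
space $L^q[0,T]$. By \eqref{eq:regime} we may fix exponents
\[
 \max\{d,0\}<\gamma<\tfrac12,\qquad \beta>\alpha,\qquad 0<\eta\le1,
 \qquad\text{with}\quad \tau:=\beta(m+\eta)<1.
\]

\begin{lemma}[Rescaled weights and covariances]\label{lem:rv}
We have $w_n\to w$ and $k_n\to k$ almost everywhere, and
\[
 |w_n(y)|\le Cy^{-\gamma},\qquad |k_n(y,z)|\le C|y-z|^{-\beta}.
\]
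Moreover, $w_n\to w$ in $L^2$, the operator $K:L^{p'}\to L^p$ is bounded,
and
\[
 \varepsilon_n:=\|K_n-K\|_{L^{p'}\to L^p}\longrightarrow0.
\]
\end{lemma}

The proof is in the Appendix. Besides basic functional analysis, we use the
following classical facts.

\begin{enumerate}
\item[(F1)] \emph{Hermite identities} \citep[Chapter~3]{Janson1997}. For
jointly Gaussian standard normal variables $X,X'$,
\[
 \E H_q(X)H_{q'}(X')=\mathbf 1_{\{q=q'\}}\,q!\,(\E XX')^q.
\]
Also, $H_m(a+b)=\sum_{j=0}^m\binom mjH_{m-j}(a)b^j$ for real $a,b$.

\item[(F2)] \emph{Regular variation} \citep[Theorems~1.5.2
and~1.5.6]{BGT1987}. Let $b_n$ be asymptotic to a regularly varying function
of index $\mu$. Then $b_j/b_n-(j/n)^\mu\to0$ as $n\to\infty$, uniformly for
$j/n$ in compact subsets of $(0,\infty)$. For each $\delta>0$ and all large
$j,n$, Potter's bound holds:
$b_j/b_n\le2\max\{(j/n)^{\mu-\delta},(j/n)^{\mu+\delta}\}$.

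\item[(F3)] \emph{Gaussian isoperimetry}
\citep{Borell1975,SudakovTsirelson1978}. If $x$ is a standard Gaussian
vector in $\R^D$ and $\mathcal A$ is a closed set with
$\Prob(x\in\mathcal A)\ge1/2$, then
$\Prob(\dist(x,\mathcal A)>r)\le e^{-r^2/2}$ for $r>0$.

\item[(F4)] \emph{Slepian's inequality} \citep{Slepian1962}. If $(Z_j)$ and
$(Z_j')$ are centered Gaussian vectors with unit variances and
$\E Z_jZ_l\le\E Z_j'Z_l'$ for all $j,l$, then
$\Prob(\max_jZ_j\le b)\le\Prob(\max_jZ_j'\le b)$ for every real $b$.

\item[(F5)] \emph{The Riesz kernel} \citep[Chapter~V, \S1]{Stein1970}. Put
$c_\alpha:=2\Gamma(\alpha)\cos(\pi\alpha/2)$ and
$\widehat\varphi(x):=\int\varphi(y)e^{ixy}\,dy$. For real
$\varphi,\psi\in C_c^\infty(\R)$,
\[
 \int_\R\widehat\varphi(x)\overline{\widehat\psi(x)}\,|x|^{\alpha-1}\,dx
 =c_\alpha\iint\varphi(y)\psi(z)|y-z|^{-\alpha}\,dy\,dz.
\]
\end{enumerate}

\section{Main results}\label{sec:main}

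We describe the cluster set as in \citet{Moldavskaya2026a}. Let $\HH$ be the
real Hilbert space of all $\xi\in L^2(\R;\mathbb C)$ with
$\xi(-x)=\overline{\xi(x)}$. Put
\[
 I_{m,\alpha,d}:=\int_0^1\!\!\int_0^1(yz)^{-d}|y-z|^{-\alpha m}\,dy\,dz,
 \qquad
 \kappa:=\frac{\sgn(J_m)}{\sqrt{m!\,I_{m,\alpha,d}}},
\]
and
\[
 Q_t(x_1,\dots,x_m):=\kappa c_\alpha^{-m/2}
 \Bigl(\int_0^ty^{-d}e^{iy(x_1+\dots+x_m)}\,dy\Bigr)
 \prod_{j=1}^m|x_j|^{(\alpha-1)/2}.
\]
The factor $\kappa c_\alpha^{-m/2}$ is the constant $C_{m,\alpha,d}$ of that
paper. With
$\langle Q_t,\xi^{\otimes m}\rangle
=\int_{\R^m}Q_t(x)\prod_j\overline{\xi(x_j)}\,dx$, define
\[
 \mathcal K_T:=\bigl\{t\mapsto\langle Q_t,\xi^{\otimes m}\rangle:
 \ \xi\in\HH,\ \|\xi\|\le1\bigr\}.
\]
Lemma~\ref{lem:K} shows that this is a well-defined compact subset of
$C[0,T]$.

\begin{theorem}[Weighted functional LIL]\label{thm:main}
Assume \textup{(A1)}, \textup{(A3)}, \textup{(A4)}, $\alpha m<1$ and
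$d<1/2$. Fix $T>0$. With probability one, the sequence $(Y_n)$ is relatively
compact in $C[0,T]$ and its set of subsequential limits is $\mathcal K_T$.
\end{theorem}

\begin{remark}[Relation to the original statement]
\citet{Moldavskaya2026a} proves this for $m\ge2$ and $2d+\alpha m<1$, under
three further hypotheses: a spectral density with prescribed behavior at
the origin (A2), smoothness of $\ell_a$ (A5), and Sobolev regularity of the
density away from the origin (A6). Since $2d+\alpha m<1$ implies $d<1/2$,
Theorem~\ref{thm:main} contains that result. It also covers the boundary
$2d+\alpha m=1$ with $\alpha m<1$, which is left open there.
\end{remark}

The values at $t=1$ give the scalar laws of the same paper. We write
$\mathrm B$ for the beta function.

\begin{corollary}[The LIL constant]\label{cor:constant}
Under the same assumptions, almost surely,
\[
 \limsup_{n\to\infty}\frac{|S_n|}{A_n(2\log\log n)^{m/2}}
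 =\Lambda_m:=\sup_{\|\xi\|\le1}|\langle Q_1,\xi^{\otimes m}\rangle|,
\]
and
\[
 |\kappa|\Bigl(\frac{2-\alpha}{2(1-\alpha)}\Bigr)^{m/2}
 \sum_{j=0}^m\binom mj
 \mathrm B\bigl(1-d+(1-\alpha)j,\,1+(1-\alpha)(m-j)\bigr)
 \le\Lambda_m\le\frac1{\sqrt{m!}}.
\]
If $m=1$, the cluster set of $Y_n(1)$ is almost surely $[-1,1]$.
\end{corollary}

\section{Reduction to the leading chaos}\label{sec:reduction}

Let $\widetilde G:=(m!/J_m)G-H_m$, and define
\[
 F_n(t):=\rho(n)^{-m/2}\int_0^tw_n(y)H_m(X_{\lceil ny\rceil})\,dy,\qquad
 R_n(t):=\rho(n)^{-m/2}\int_0^tw_n(y)\widetilde G(X_{\lceil ny\rceil})\,dy.
\]
A change of variables gives
\begin{equation}\label{eq:split}
 \mathcal S_n=\frac{J_m}{m!}\,na_n\rho(n)^{m/2}\,(F_n+R_n).
\end{equation}

We measure these paths in a Hilbert norm that dominates the uniform norm.
Let $\mathcal P_j$ be the partition of $[0,T]$ into $2^j$ equal intervals,
and let $f(I)$ be the increment of $f$ over $I$. For Lipschitz $f$ with
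$f(0)=0$, put
\[
 \|f\|_*^2:=\sum_{j\ge0}(j+1)^2\sum_{I\in\mathcal P_j}f(I)^2<\infty.
\]
If $t/T$ is a dyadic rational, then $[0,t]$ is a union of nonoverlapping
intervals, at most one from each $\mathcal P_j$. Continuity and the
Cauchy--Schwarz inequality therefore give
\begin{equation}\label{eq:embed}
 \|f\|_\infty\le\sum_{j\ge0}\max_{I\in\mathcal P_j}|f(I)|\le2\|f\|_*.
\end{equation}

\begin{lemma}[Second moments]\label{lem:moment}
We have $\E\|F_n\|_*^2\le C$ and $\E\|R_n\|_*^2\le C\rho(n)^\eta$.
\end{lemma}

\begin{proof}
The expansion of $\widetilde G$ contains only orders $q\ge m+1$, and
$|\rho|\le1$. Hence (F1) gives
\[
 \E H_m(X_u)H_m(X_v)=m!\,\rho(u-v)^m,\qquad
 |\E\widetilde G(X_u)\widetilde G(X_v)|\le C|\rho(u-v)|^{m+\eta}.
\]
By Lemma~\ref{lem:rv}, for every interval $I\subset[0,T]$, both
$\E F_n(I)^2$ and $\rho(n)^{-\eta}\E R_n(I)^2$ are at most
\begin{equation}\label{eq:schur}
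 C\int_I\!\int_I(yz)^{-\gamma}|y-z|^{-\tau}\,dy\,dz
 \le C|I|^{1-\tau}\int_Iy^{-2\gamma}\,dy.
\end{equation}
Here we used $2(yz)^{-\gamma}\le y^{-2\gamma}+z^{-2\gamma}$. Since
$2\gamma<1$, the sum over $I\in\mathcal P_j$ is at most $C2^{-j(1-\tau)}$.
Multiply by $(j+1)^2$ and sum over $j$.
\end{proof}

From now on, $\D:=\{2^j:j\ge2\}$.

\begin{proposition}[Normalization and reduction]\label{prop:reduction}
The sequence $A_n$ is regularly varying of index $H$, and
\[
 \mathcal S_n/A_n=\kappa_n(F_n+R_n)
\]
for deterministic numbers $\kappa_n\to\kappa$. Almost surely,
$\|R_n\|_\infty\to0$ along $\D$.
\end{proposition}

\begin{proof}
First take $T=1$. Lemma~\ref{lem:rv} and dominated convergence, with the
majorant in \eqref{eq:schur}, give
\begin{equation}\label{eq:var}
 \frac{\E F_n(1)^2}{m!}
 =\int_0^1\!\!\int_0^1w_n(y)w_n(z)k_n(y,z)^m\,dy\,dz
 \longrightarrow I_{m,\alpha,d}\in(0,\infty).
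\end{equation}
Also $\E R_n(1)^2\to0$ by Lemma~\ref{lem:moment}. Thus \eqref{eq:split}
yields $A_n\sim|J_m|(I_{m,\alpha,d}/m!)^{1/2}na_n\rho(n)^{m/2}$, and the
first two assertions follow for every $T$. Finally, \eqref{eq:embed} and
Lemma~\ref{lem:moment} give
$\E\sum_{n\in\D}\|R_n\|_\infty^2<\infty$, with the sum taken over large $n$,
because $\rho(n)=O(n^{-\alpha/2})$.
\end{proof}

\section{The limiting cluster set}\label{sec:set}

Enlarge the probability space by independent standard normal variables
$\zeta_1,\zeta_2,\dots$, independent of $\{X_u\}$. This does not affect the
theorem. Let $\GG$ be a Hilbert space isometric to the closed linear span
of all these variables, and let $W$ be the isometry onto that span. We write
\[
 X_u=W(e_u),\qquad \zeta_n=W(\nu_n).
\]
Thus $\langle e_u,e_v\rangle=\rho(u-v)$, and the $\nu_n$ are orthonormal and
orthogonal to every $e_u$.

Define $V_n:L^{p'}\to\GG$, with adjoint $V_n^*:\GG\to L^p$, by
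\[
 V_n\varphi:=\rho(n)^{-1/2}\int_0^T\varphi(y)e_{\lceil ny\rceil}\,dy,
 \qquad
 (V_n^*h)(y)=\rho(n)^{-1/2}\langle e_{\lceil ny\rceil},h\rangle.
\]
Then $V_n^*V_n=K_n$, so $\|V_n^*\|\le C$ by Lemma~\ref{lem:rv}. For
$\varphi\in C_c^\infty(0,T)$ put
\[
 (V\varphi)(x):=c_\alpha^{-1/2}|x|^{(\alpha-1)/2}\widehat\varphi(x).
\]
By (F5) and Lemma~\ref{lem:rv}, $V$ extends to a bounded operator
$L^{p'}\to\HH$ with $V^*V=K$. The Cameron--Martin balls of $K_n$ and $K$ are
the convex subsets of $L^p$ given by
\[
 \mathcal B_n:=\{V_n^*h:\|h\|\le1\},\qquad
 \mathcal B:=\{V^*\xi:\|\xi\|\le1\}.
\]

\begin{lemma}[Convergence of the Cameron--Martin balls]\label{lem:balls}
The Hausdorff distance between $\mathcal B_n$ and $\mathcal B$ in $L^p$ is at
most $\sqrt{\varepsilon_n}$. The set $\mathcal B$ is compact, and the
functions $K\varphi$ with $\varphi\in C_c^\infty(0,T)$ and $\|V\varphi\|<1$
are dense in it.
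\end{lemma}

\begin{proof}
For a nonempty convex set $\mathcal C\subset L^p$, the Hahn--Banach theorem
gives
\[
 \dist(g,\mathcal C)=\sup_{\|\varphi\|_{p'}\le1}
 \Bigl(\int g\varphi-\sup_{f\in\mathcal C}\int f\varphi\Bigr).
\]
The inner supremum equals $\|V_n\varphi\|$ for $\mathcal C=\mathcal B_n$ and
$\|V\varphi\|$ for $\mathcal C=\mathcal B$. The squares of these numbers
differ by $|\int\varphi\,(K_n-K)\varphi|\le\varepsilon_n$, so the numbers
differ by at most $\sqrt{\varepsilon_n}$. This proves the first assertion.

Each $\mathcal B_n$ is bounded and finite-dimensional, so $\mathcal B$ is
totally bounded. It is closed, being the image of a weakly compact ball
under a bounded linear map. For the last assertion, note that $V^*\xi$ does
not change when $\xi$ is projected onto the closure of $V(C_c^\infty(0,T))$.
If $\|\xi\|\le1$, this projection is a limit of vectors $V\varphi$ of norm
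less than one, and $V^*V\varphi=K\varphi$.
\end{proof}

For $g\in L^p$ define the continuous functions
\[
 \Phi_n(g)(t):=\int_0^tw_n(y)g(y)^m\,dy,\qquad
 \Phi(g)(t):=\int_0^tw(y)g(y)^m\,dy.
\]
Recall that $p=2m$. For $\|g\|_p,\|g'\|_p\le M$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\begin{aligned}
 \|\Phi_n(g)-\Phi(g)\|_\infty&\le M^m\|w_n-w\|_2,\\
 \|\Phi(g)-\Phi(g')\|_\infty&\le mM^{m-1}\|w\|_2\,\|g-g'\|_p.
\end{aligned}
\end{equation}

\begin{lemma}[Time-domain form of the cluster set]\label{lem:K}
Each $Q_t$ belongs to $L^2(\R^m)$, and
\begin{equation}\label{eq:QPhi}
 \langle Q_t,\xi^{\otimes m}\rangle=\kappa\,\Phi(V^*\xi)(t),
 \qquad \xi\in\HH,\quad 0\le t\le T.
\end{equation}
Hence $\mathcal K_T=\kappa\,\Phi(\mathcal B)$, and this set is compact in
$C[0,T]$. For $0<\lambda\le1$, it is mapped into itself by the operator
$(\Theta_\lambda f)(t):=\lambda^{-H}f(\lambda t)$.
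\end{lemma}

The proof, an application of Fubini's theorem and a change of scale, is in
the Appendix.

\section{Proof of the functional law}\label{sec:proof}

\subsection{Isoperimetric approximation}

\begin{lemma}[A chaos is close to its leading form]\label{lem:iso}
Let $e_1,\dots,e_N,\theta$ be unit vectors of $\GG$, and let $f_1,\dots,f_N$
belong to a real inner product space. Put
\[
 F:=\sum_{u=1}^Nf_uH_m(W(e_u)),\qquad \sigma^2:=\E\|F\|^2.
\]
Let $r\ge1$. Outside an event of probability at most $e^{-r^2/2}$, there is
$h\in\GG$ with $\|h\|\le1$ such that
\[
 \Bigl\|\frac F{r^m}-\sum_{u=1}^Nf_u\langle e_u,h\rangle^m\Bigr\|
 \le\frac{2^{m+2}\sigma}r,
 \qquad
 \Bigl|\frac{W(\theta)}r-\langle\theta,h\rangle\Bigr|\le\frac2r.
\]
\end{lemma}

\begin{proof}
Identify the span of $e_1,\dots,e_N,\theta$ with $\R^D$. On this span
$W=\langle x,\cdot\rangle$, where $x$ is a standard Gaussian vector. For
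$0\le j<m$, consider the tensors
\[
 P_j(x):=\sum_uH_{m-j}(\langle x,e_u\rangle)\,f_u\otimes e_u^{\otimes j},
\]
with the Hilbert tensor norm. By (F1),
\[
 \E\|P_j(x)\|^2
 =(m-j)!\sum_{u,v}\langle f_u,f_v\rangle\langle e_u,e_v\rangle^m
 =\frac{(m-j)!}{m!}\,\sigma^2\le\sigma^2.
\]
Thus $M(x):=\sum_{j<m}\binom mj\|P_j(x)\|$ has mean at most $2^m\sigma$. By
the inequalities of Markov and Chebyshev, the closed set
\[
 \mathcal A:=\{x':M(x')\le2^{m+2}\sigma,\ |\langle x',\theta\rangle|\le2\}
\]
has Gaussian measure at least $1/2$. By (F3), outside an event of
probability at most $e^{-r^2/2}$ we can write $x=x'+rh$ with
$x'\in\mathcal A$ and $\|h\|\le1$. The second inequality is then immediate.
For the first, the addition formula in (F1) gives
\[
 F-r^m\sum_uf_u\langle e_u,h\rangle^m
 =\sum_{j<m}\binom mjr^j
 \sum_uf_uH_{m-j}(\langle x',e_u\rangle)\langle e_u,h\rangle^j.
\]
The inner sum on the right is the contraction of $P_j(x')$ with
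$h^{\otimes j}$, so its norm is at most $\|P_j(x')\|$. The right side
therefore has norm at most $r^{m-1}M(x')\le2^{m+2}\sigma r^{m-1}$.
\end{proof}

Put $r_n:=1+\sqrt{2\log\log n}$. Both inclusions will follow from the next
statement.

\begin{proposition}[Pathwise approximation]\label{prop:approx}
Let $\theta_n$ be deterministic unit vectors of $\GG$. For almost every
outcome there are $h_n\in\GG$ with $\|h_n\|\le1$ such that, as $n\to\infty$
in $\D$,
\[
 \|Y_n-\kappa\,\Phi(V_n^*h_n)\|_\infty\to0,
 \qquad
 \frac{W(\theta_n)}{r_n}-\langle\theta_n,h_n\rangle\to0.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:iso} with $r=r_n$, $\theta=\theta_n$, the norm
$\|\cdot\|_*$, and
\[
 f_u(t):=\rho(n)^{-m/2}\int_0^tw_n(y)\mathbf 1_{\{\lceil ny\rceil=u\}}\,dy,
 \qquad 1\le u\le\lceil nT\rceil.
\]
Then $F=F_n$ and $\sum_uf_u\langle e_u,h\rangle^m=\Phi_n(V_n^*h)$, while
$\sigma\le C$ by Lemma~\ref{lem:moment}. The exceptional probabilities are
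at most $(\log n)^{-1}e^{-\sqrt{2\log\log n}}$, which is summable over $\D$.
By the Borel--Cantelli lemma and \eqref{eq:embed}, almost surely for all
large $n\in\D$ there is $h_n$ in the unit ball with
\[
 \|r_n^{-m}F_n-\Phi_n(V_n^*h_n)\|_\infty\le\frac C{r_n},
 \qquad
 \Bigl|\frac{W(\theta_n)}{r_n}-\langle\theta_n,h_n\rangle\Bigr|
 \le\frac2{r_n}.
\]
Since $\|V_n^*h_n\|_p\le C$, the functions $\Phi(V_n^*h_n)$ are uniformly
bounded, and by \eqref{eq:holder} they differ from $\Phi_n(V_n^*h_n)$ by
$o(1)$. Proposition~\ref{prop:reduction} completes the proof, since it gives
$Y_n=(\kappa+o(1))\,r_n^{-m}(F_n+R_n)$ and $\|R_n\|_\infty\to0$ along $\D$.
\end{proof}

\subsection{Relative compactness and upper inclusion}

\begin{proposition}[Upper inclusion]\label{prop:upper}
Almost surely, $\dist(Y_n,\mathcal K_T)\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Along $\D$, this follows from Proposition~\ref{prop:approx} with any choice
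of $\theta_n$. Indeed, $V_n^*h_n$ is within $\sqrt{\varepsilon_n}$ of
$\mathcal B$ by Lemma~\ref{lem:balls}, the map $\Phi$ is Lipschitz on
bounded sets, and $\kappa\,\Phi(\mathcal B)=\mathcal K_T$.

For general $n$, choose $N\in\D$ with $\lambda:=n/N\in(1/2,1]$. Then
$\mathcal S_n(t)=\mathcal S_N(\lambda t)$ exactly. The normalizing sequence
$A_n(2\log\log n)^{m/2}$ is regularly varying of index $H$, so (F2) gives
\[
 Y_n=(1+o(1))\,\Theta_\lambda Y_N.
\]
The operator $\Theta_\lambda$ has norm at most $2^H$ on $C[0,T]$ and maps
the bounded set $\mathcal K_T$ into itself. The assertion follows.
\end{proof}

\subsection{Lower inclusion}

\begin{proposition}[Lower inclusion]\label{prop:lower}
Let $\varphi\in C_c^\infty(0,T)$ satisfy $\|V\varphi\|<1$. Then
$\kappa\,\Phi(K\varphi)$ is almost surely a subsequential limit of $(Y_n)$.
\end{proposition}

\begin{proof}
Since $\|V_n\varphi\|\to\|V\varphi\|<1$, for large $n$ we may define the
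unit vectors
\[
 \theta_n:=V_n\varphi+\bigl(1-\|V_n\varphi\|^2\bigr)^{1/2}\nu_n.
\]
They satisfy $V_n^*\theta_n=K_n\varphi\to K\varphi$ in $L^p$. We claim that
\begin{equation}\label{eq:scalar}
 \limsup_{n\to\infty,\ n\in\D}\frac{W(\theta_n)}{r_n}\ge1
 \qquad\text{a.s.}
\end{equation}
Granting this, take $h_n$ from Proposition~\ref{prop:approx}. Along a random
subsequence of $\D$ we have $\langle\theta_n,h_n\rangle\to1$, and hence
\[
 \|h_n-\theta_n\|^2\le2-2\langle\theta_n,h_n\rangle\to0.
\]
As $\|V_n^*\|\le C$, it follows that $V_n^*h_n\to K\varphi$, and so
$Y_n\to\kappa\,\Phi(K\varphi)$ along this subsequence.

It remains to prove \eqref{eq:scalar}. Choose $\epsilon>0$ such that
$\varphi$ is supported in $[\epsilon,T]$. Let $n$ be large and
$N\ge4Tn/\epsilon$. For $y,z\in[\epsilon,T]$, the lag
$\lceil Nz\rceil-\lceil ny\rceil$ lies in $[\epsilon N/2,TN]$. Thus (F2)
gives
\[
 |\langle\theta_n,\theta_N\rangle|
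 =|\langle V_n\varphi,V_N\varphi\rangle|
 \le\frac{C_\varphi\,\rho(N)}{\sqrt{\rho(n)\rho(N)}}
 \le2C_\varphi\Bigl(\frac nN\Bigr)^{\alpha/4}.
\]
Fix $\delta\in(0,1)$. If $q\in\D$ is large enough, the standard normal
variables $Z_j:=W(\theta_{q^j})$, for large $j$, therefore have pairwise
correlations at most $\delta$. Let $g_0,g_1,\dots$ be independent standard
normal variables, and put $b_s:=(1-\delta)\sqrt{2\log s}$. By (F4),
\[
 \Prob\Bigl(\max_{s<j\le2s}Z_j\le b_s\Bigr)
 \le\Prob\Bigl(\sqrt\delta\,g_0+\sqrt{1-\delta}\max_{1\le j\le s}g_j
 \le b_s\Bigr)\longrightarrow0
 \qquad(s\to\infty),
\]
because $\max_{1\le j\le s}g_j/\sqrt{2\log s}\to1$ in probability and
$\sqrt{1-\delta}>1-\delta$. Events whose probabilities tend to one occur
infinitely often almost surely, so $\max_{s<j\le2s}Z_j>b_s$ for infinitely
many $s$. Since $r_{q^j}\sim\sqrt{2\log s}$ uniformly for $s<j\le2s$, the
upper limit in \eqref{eq:scalar} is almost surely at least $1-\delta$. Let
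$\delta\downarrow0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\mathcal K_T$ is compact, Proposition~\ref{prop:upper} shows that
$(Y_n)$ is almost surely relatively compact, with all its cluster points in
$\mathcal K_T$. By Lemmas~\ref{lem:balls} and~\ref{lem:K}, countably many of
the functions $\kappa\,\Phi(K\varphi)$ in Proposition~\ref{prop:lower} form
a dense subset of $\mathcal K_T$. Almost surely they are all cluster points,
and a cluster set is closed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
Take $T=1$. Evaluation at $t=1$ gives the upper limit, and
$\Lambda_m=|\kappa|\max_{g\in\mathcal B}|\Phi(g)(1)|$ by Lemma~\ref{lem:K}.
For $\|h\|\le1$,
\[
 \Phi_n(V_n^*h)(1)=\Bigl\langle\rho(n)^{-m/2}\int_0^1w_n(y)\,
 e_{\lceil ny\rceil}^{\otimes m}\,dy,\ h^{\otimes m}\Bigr\rangle.
\]
The squared norm of the first tensor is the integral in \eqref{eq:var}.
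Lemma~\ref{lem:balls} and \eqref{eq:holder} now give
$\Lambda_m\le|\kappa|I_{m,\alpha,d}^{1/2}=(m!)^{-1/2}$. For the lower bound
we use the trial function of \citet{Moldavskaya2026a}, which here is
$g=K\mathbf1/\|V\mathbf1\|\in\mathcal B$, that is,
\[
 g(y)=\Bigl(\frac{2-\alpha}{2(1-\alpha)}\Bigr)^{1/2}
 \bigl(y^{1-\alpha}+(1-y)^{1-\alpha}\bigr).
\]
Expanding $g^m$ gives the stated sum. If $m=1$, then $w\in L^{p'}=L^2$, and
$\kappa\,\Phi(V^*\xi)(1)=\langle\kappa Vw,\xi\rangle$ with
$\|\kappa Vw\|^2=\kappa^2I_{1,\alpha,d}=1$. These values fill $[-1,1]$.
\end{proof}

\section{Conclusion}

The weighted functional LIL depends on the Gaussian sequence only through
the regular variation of its covariance. Its cluster set is
\[
 \mathcal K_T=\Bigl\{t\mapsto\kappa\int_0^ty^{-d}g(y)^m\,dy:\
 g\in\mathcal B\Bigr\},
\]
where $\mathcal B$ is the Cameron--Martin ball of the kernel
$|y-z|^{-\alpha}$. The condition $\alpha m<1$ makes $\mathcal B$ compact in
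$L^{2m}$, and the condition $d<1/2$ puts the weight in $L^2$. We make no
claim when $\alpha m\ge1$ or $d\ge1/2$.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:rv}]
For $0\le j\le nT+1$, Potter's bound gives
\[
 \frac{|a_j|}{a_n}\le C\Bigl(\frac jn\Bigr)^{-\gamma}\quad(j\ge1),
 \qquad
 \frac{|\rho(j)|}{\rho(n)}\le C\Bigl(\frac{j+1}n\Bigr)^{-\beta}.
\]
The finitely many $j$ below the threshold in (F2) are included because
$n^\gamma a_n\to\infty$ and $n^\beta\rho(n)\to\infty$. As
$\lceil ny\rceil/n\ge y$ and $\gamma>0$, we get $|w_n(y)|\le Cy^{-\gamma}$.
By (F2), $w_n\to w$ pointwise, and hence in $L^2$ by dominated convergence.

For $0<|s|\le T$ put
\[
 \Delta_n(s):=\max\Bigl\{\Bigl|\frac{\rho(j)}{\rho(n)}-|s|^{-\alpha}\Bigr|:\
 j\in\mathbb Z,\ |j-ns|<1\Bigr\}.
\]
Then $|k_n(y,z)-k(y,z)|\le\Delta_n(y-z)$. By (F2), $\Delta_n(s)\to0$.
Moreover $\Delta_n(s)\le C|s|^{-\beta}$, because $|j|+1>n|s|$ for the
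integers $j$ in the maximum. This proves the pointwise assertions about
$k_n$. Since $\beta m<1$, dominated convergence also gives $\Delta_n\to0$ in
$L^m[-T,T]$.

Finally, $1+1/p=1/m+1/p'$, so Young's convolution inequality reads
$\|\Delta*\varphi\|_p\le\|\Delta\|_m\|\varphi\|_{p'}$. With
$\Delta(s)=|s|^{-\alpha}\mathbf1_{\{|s|\le T\}}$, it shows that $K$ is
bounded. With $\Delta=\Delta_n$, it gives
$\varepsilon_n\le\|\Delta_n\|_{L^m[-T,T]}\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
The function $\psi_t(s):=\int_0^ty^{-d}e^{iys}\,dy$ is bounded, and it is
square integrable by Plancherel's theorem, since $d<1/2$. If $a,b>0$ and
$a+b<1$, the convolution of $|x|^{a-1}$ and $|x|^{b-1}$ is finite off the
origin, and by scaling it is a constant multiple of $|x|^{a+b-1}$. Using
this $m-1$ times, we obtain
\[
 \int_{\R^m}|Q_t(x)|^2\,dx
 =C\int_\R|\psi_t(s)|^2|s|^{\alpha m-1}\,ds<\infty,
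\]
as $0<\alpha m<1$.

Suppose that $\xi\in\HH$ has bounded support. Then
$|x|^{(\alpha-1)/2}\xi(x)$ is integrable, and Fubini's theorem gives
\[
 (V^*\xi)(y)=c_\alpha^{-1/2}\int_\R
 e^{ixy}|x|^{(\alpha-1)/2}\,\overline{\xi(x)}\,dx.
\]
The right side is real by the symmetry of $\xi$. A second application of
Fubini's theorem gives \eqref{eq:QPhi} for such $\xi$. These $\xi$ are dense
in $\HH$, and both sides of \eqref{eq:QPhi} are continuous in $\xi$, so the
identity holds in general. Compactness of
$\mathcal K_T=\kappa\,\Phi(\mathcal B)$ follows from Lemma~\ref{lem:balls}
and \eqref{eq:holder}.

The definition of $Q_t$ gives
$Q_{\lambda t}(x)=\lambda^{H+m/2}Q_t(\lambda x)$. Therefore
\[
 \lambda^{-H}\langle Q_{\lambda t},\xi^{\otimes m}\rangle
 =\langle Q_t,\xi_\lambda^{\otimes m}\rangle,
 \qquad \xi_\lambda(x):=\lambda^{-1/2}\xi(x/\lambda).
\]
Since $\|\xi_\lambda\|=\|\xi\|$, we conclude that
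$\Theta_\lambda\mathcal K_T\subset\mathcal K_T$.
\end{proof}

\end{document}
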